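\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Products of dihedral groups separate non-conjugate subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karshon, Lubotzky, McReynolds, Reid and Shusterman proved that every finite group $G$ has a finite extension in which non-conjugate subgroups of $G$ have non-isomorphic pre-images. We give a proof from first principles that takes less than a page. The kernel is a direct product of dihedral groups, and the pre-images are told apart by their normal subgroups of prime order. The construction also yields an explicit pair of core-free, non-isomorphic, $\mathbb Z$--coset equivalent subgroups of the symmetric group of degree $609$.
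\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Result}

Let $\varphi\colon \widetilde G\to G$ be an epimorphism of groups, and write $\widetilde K=\varphi^{-1}(K)$ for $K\le G$. The isomorphism type of $\widetilde K$ depends only on the conjugacy class of $K$. Karshon, Lubotzky, McReynolds, Reid and Shusterman showed that, for finite $G$ and a suitable $\varphi$, it also determines that class. The purpose of this note is to give a short and elementary proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{KLMRS}}]\label{main}
Every finite group $G$ admits an epimorphism $\varphi\colon\widetilde G\to G$ from a finite group with the following property: whenever $G_1,G_2\le G$ satisfy $\varphi^{-1}(G_1)\cong\varphi^{-1}(G_2)$, the subgroups $G_1$ and $G_2$ are conjugate in $G$.
\end{thm}

As in \cite{KLMRS}, the extension we construct is split and has supersolvable kernel, so $\widetilde G$ is solvable whenever $G$ is. Our kernel is moreover metabelian. Theorem~\ref{main} will follow at once from a more precise statement, which names an invariant that distinguishes the pre-images.

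\begin{thm}\label{precise}
Let $G$ be a finite group, and choose pairwise distinct odd primes $p_H>|G|$, one for each subgroup $H\le G$. There is a split epimorphism $\varphi\colon\widetilde G\to G$, whose kernel is a finite direct product of finite dihedral groups, such that for all $H,K\le G$,
\[
\widetilde K\text{ has a normal subgroup of order }p_H
\quad\Longleftrightarrow\quad
K\text{ lies in a conjugate of }H.
\]
\end{thm}

The idea is to attach a dihedral group of order $2p_H$ to every coset of every subgroup $H$, and to let $G$ permute these groups. A normal subgroup of $\widetilde K$ of order $p_H$ has to lie in just one of them, and so it singles out a coset of $H$ fixed by $K$.

\subsection{Earlier Work}

The only earlier proof of Theorem~\ref{main} known to us is that of \cite{KLMRS}. It starts from Cornulier's theorem \cite{Cornulier} that $G\cong\operatorname{Out}(N)$ for some finite group $N$, in the form given by Sambale \cite{Sambale}, where $N$ is built from a free nilpotent group of class $|G|$ and prime exponent. Further analysis of this group shows that its center is trivial and that $\operatorname{Inn}(N)$ is the only copy of $N$ in $\widetilde G=\operatorname{Aut}(N)$. The conjugating element is then obtained from an HNN extension, the residual finiteness of virtually free groups, and a retraction onto $G$.

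None of these steps is needed here, and no automorphism group is computed. There is one point of contact: the Cornulier--Sambale group has a quotient $(\mathbb F_p\rtimes\mathbb F_p^\times)^{|G|}$, whose factors $G$ permutes regularly. Our kernel is a product of the same kind, but it uses all the coset spaces of $G$, each labeled by its own prime.

The ingredients of our argument are not new. Recognizing a subgroup up to conjugacy from its fixed points on the sets $G/H$ goes back to Burnside's table of marks \cite{Burnside}. The commutator in Lemma~\ref{key} is the usual device for finding the normal subgroups of a product of nonabelian simple groups. Wreath products over $G/H$, with cyclic groups in place of dihedral ones, occur in de Smit's characterization of a number field by a single $L$-series \cite[Theorem 10.1]{CdSLMS} and in Solomatin's work on the Neukirch--Uchida theorem \cite{Solomatin}. Solomatin also concludes, as we do, by placing one subgroup inside a conjugate of the other and comparing orders. In those two papers a subgroup is recognized from induced representations of the ambient group, whereas Theorem~\ref{main} allows only its abstract isomorphism type.

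\subsection{Application to $\mathbb Z$--coset equivalence}

Subgroups $G_1,G_2\le G$ are called \emph{$\mathbb Z$--coset equivalent} when the permutation modules $\mathbb Z[G/G_1]$ and $\mathbb Z[G/G_2]$ are isomorphic over $\mathbb Z[G]$. The basic non-conjugate example is the following.

\begin{thm}[Scott \cite{Scott}]\label{scott}
The group $\mathrm{PSL}(2,29)$ has two non-conjugate subgroups isomorphic to $A_5$, of index $203$, that are $\mathbb Z$--coset equivalent.
\end{thm}

Prasad \cite{Prasad} asked whether $\mathbb Z$--coset equivalent subgroups of a finite group must be isomorphic; see also \cite{Sutherland}. A negative answer was obtained in \cite{KLMRS} by applying Theorem~\ref{main} to Scott's pair. Question 1.7 of that paper asks the same for subgroups that are \emph{core-free}, meaning that they contain no nontrivial normal subgroup of the ambient group. We obtain an explicit counterexample to both versions, without machine computation.

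\begin{thm}\label{example}
The symmetric group $S_{609}$ has two core-free subgroups of order $60\cdot 6^{203}$ that are $\mathbb Z$--coset equivalent and not isomorphic.
\end{thm}

The core is removed simply by enlarging the ambient group, a step that applies equally well to the examples of \cite{KLMRS}. The variant of Theorem~\ref{main} for infinite groups and the results on profinite completions in \cite{KLMRS} are not treated here.

\section{Normal Subgroups of Prime Order}\label{sec:normal}

Let a finite group $G$ act on a finite set $X$, and let $x\mapsto p_x$ assign odd primes to the points of $X$, constantly along each orbit. Let $D_x$ be the dihedral group of order $2p_x$. Since $p_x$ is an odd prime, $D_x$ has trivial center, and its rotation subgroup $C_x$ is its only subgroup of odd prime order. Put
\[
N=\prod_{x\in X}D_x,
\]
regard each $D_x$ as a subgroup of $N$, and form the semidirect product $N\rtimes G$ in which $G$ permutes the coordinates:
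\[
(gag^{-1})_x=a_{g^{-1}x}\qquad(g\in G,\ a\in N,\ x\in X).
\]

\begin{lem}\label{key}
Let $K\le G$. The subgroups of $N$ that have odd prime order and are normal in $N\rtimes K$ are exactly the groups $C_x$ with $x$ fixed by $K$.
\end{lem}

\begin{proof}
Each $C_x$ is normal in $N$, and $kC_xk^{-1}=C_{kx}$ for $k\in K$. Hence $C_x$ is normal in $N\rtimes K$ if and only if $K$ fixes $x$.

It remains to show that a normal subgroup $L$ of $N$ of odd prime order is one of the $C_x$. Choose $a\in L$ and $x\in X$ with $a_x\ne1$. As $D_x$ has trivial center, some $b\in D_x$ does not commute with $a_x$, so $[a,b]\neq 1$. This commutator lies in $L\cap D_x$, because both subgroups are normal in $N$. Since $|L|$ is prime, we get $L\le D_x$, and therefore $L=C_x$.
\end{proof}

\section{Proving the Main Result}

\begin{proof}[Proof of Theorem~\ref{precise}]
Apply the construction of \S\ref{sec:normal} to
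\[
X=\bigsqcup_{H\le G}G/H,\qquad p_x=p_H\ \text{ for }x\in G/H.
\]
Let $\widetilde G=N\rtimes G$ and let $\varphi$ be the projection to $G$, so that $\widetilde K=N\rtimes K$. Since $p_H>|G|$, every subgroup of $\widetilde G$ of order $p_H$ has trivial image in $G$ and thus lies in $N$. The primes being distinct, $C_x$ has order $p_H$ exactly when $x\in G/H$. By Lemma~\ref{key}, therefore, $\widetilde K$ has a normal subgroup of order $p_H$ if and only if $K$ fixes some coset $gH$, that is, if and only if $K\le gHg^{-1}$ for some $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\varphi$ from Theorem~\ref{precise} and suppose that $\widetilde G_1\cong\widetilde G_2$. The group $\widetilde G_1$ has a normal subgroup of order $p_{G_1}$, hence so does $\widetilde G_2$, and so $G_2$ lies in a conjugate of $G_1$. By symmetry $G_1$ lies in a conjugate of $G_2$. Thus $|G_1|=|G_2|$, and these inclusions are equalities.
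\end{proof}

\begin{rmk}
The argument shows that the number of normal subgroups of order $p_H$ in $\widetilde K$ equals the number of fixed points of $K$ on $G/H$. The entire table of marks of $G$ can therefore be read off from the abstract groups $\widetilde K$.
\end{rmk}

\section{Proof of Theorem \ref{example}}

Let $G=\mathrm{PSL}(2,29)$, and let $G_1,G_2$ be the subgroups in Theorem~\ref{scott}. Apply the construction of \S\ref{sec:normal} to $X=G/G_1$, with $p_x=3$ for every $x$. Then $N\cong S_3^{203}$. Set
\[
W=N\rtimes G,\qquad W_i=N\rtimes G_i\quad(i=1,2),
\]
so that $|W_i|=60\cdot6^{203}$.

As $A_5$ has no normal subgroup of order $3$, every normal subgroup of $W_i$ of order $3$ lies in $N$. The group $G_1$ fixes a point of $X$. The group $G_2$ does not, since it has the same order as $G_1$ and is not conjugate to it. By Lemma~\ref{key}, $W_1$ has a normal subgroup of order $3$ while $W_2$ has none. Hence $W_1\not\cong W_2$.

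The simple group $G$ acts faithfully on $X$, so the wreath product $W$ acts faithfully on the $609$ points of $X\times\{1,2,3\}$. We may thus regard $W$ as a subgroup of $S=S_{609}$. The $W$--set $W/W_i$ is $G/G_i$, with $W$ acting through $G$, so Theorem~\ref{scott} gives $\mathbb Z[W/W_1]\cong\mathbb Z[W/W_2]$ over $\mathbb Z[W]$. Inducing to $S$, we obtain isomorphisms of $\mathbb Z[S]$--modules
\[
\mathbb Z[S/W_1]\cong\mathbb Z[S]\otimes_{\mathbb Z[W]}\mathbb Z[W/W_1]
\cong\mathbb Z[S]\otimes_{\mathbb Z[W]}\mathbb Z[W/W_2]\cong\mathbb Z[S/W_2].
\]

Finally, every nontrivial normal subgroup of $S$ contains $A_{609}$. The group $W$ preserves the partition into the triples $\{x\}\times\{1,2,3\}$, and the $2$-transitive group $A_{609}$ does not. So $W_1$ and $W_2$ are core-free in $S$. \qed

\end{document}
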